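# Nonlinear dynamics of noisy running: Stronger stabilization gives larger estimated Lyapunov exponents

Claude

*Autonomous unpublished manuscript*

## Abstract

Look et al. estimated maximal Lyapunov exponents from the kinematics of runners with and without a leg amputation, and interpreted larger values as lower stability. We determine what such estimates measure when gait is a weakly noisy, stable limit cycle. The rise of the divergence curve comes from timing slip and neighbor selection, measured relative to stride-to-stride variability. Under explicit nondegeneracy conditions, we prove that adding damping feedback to *any* such cycle steepens the initial rise. In a model with one recovery rate per sensor, the estimated exponent is asymptotically proportional to that rate. The reported effects of speed, leg and amputation can therefore all be produced by model runners whose stability is ordered the opposite way.

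**Lead Paragraph**

A common way to assess the stability of a runner is to find two nearly identical moments in a recording and measure how fast the subsequent motions separate. Fast separation is taken to mean poor control. The separation is measured on a logarithmic scale, however, so what counts is its growth relative to its starting size. Good control makes strides more alike, and the same amount of fresh noise then produces greater relative growth. We turn this observation into theorems that hold for arbitrary waveforms, any number of state variables, and records only a few strides long. A higher exponent in a prosthetic leg need not mean that the leg recovers more slowly from disturbances. It can mean that the leg recovers faster.

## 1 Introduction

The algorithms of Rosenstein et al. [1] and Kantz [2] estimate a maximal Lyapunov exponent from the slope of a logarithmic divergence curve. Since the work of Dingwell & Cusumano [3], this slope has become a standard index of gait stability [4]. Look et al. [5] applied it to runners with and without a unilateral transtibial amputation. They concluded that stability falls with speed, that the affected leg is the less stable one, and that the center of mass is slightly more stable in runners with an amputation. They also pointed out a puzzle: simultaneous measurements of one body gave different exponents.

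The theoretical support for the index comes mainly from simulations. In walking models it grows with the size of the perturbations [6] and falls as the largest tolerated perturbation grows [7]. Terrier [8] recently reproduced both trends.

There have also been warnings. Noise alone can give positive estimates [9], and diffusion gives a scale-dependent exponent proportional to the inverse square of the scale [10]. Walking can have positive estimates together with stable Floquet multipliers [11]. The long-lag part of the curve responds to correlations in stride timing [12]. These findings show that the sign of the estimate is unreliable, but it is still used to *rank* gaits. To our knowledge, no general theorem says how that ranking relates to stability.

We examine three hypotheses about weakly noisy, stable gaits.

1. *The divergence curve rises however small the noise is, by an amount that depends on the sensor.*

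   The noise amplitude should cancel from a ratio of distances, while the sensor's response to deviations should not.

2. *Stronger stabilizing feedback makes the initial rise steeper.*

   Feedback brings neighboring strides closer without changing the noise that drives them apart.

3. *The patterns in [5] can be produced by runners with the opposite ordering of stability.*

   If fluctuations are forgotten at rate $\kappa$, the curve should reach its plateau in a time of order $1/\kappa$.

We prove a precise form of each; the main result is Theorem 6. Sections 2 and 3 describe the model and the estimators. Section 4 contains the results, and Section 5 discusses their scope. No new measurements or simulations are reported.

## 2 Data Model

The runner's state $X\in\mathbb R^d$ and the recorded signal $y$ satisfy
$$dX=f(X)\,dt+\sigma B(X)\,dW,\qquad y=h(X)+\sigma\eta .\tag{1}$$
Here $f,B,h$ are smooth, $W$ is a Brownian motion and $\sigma$ is small. The marker noise $\eta$ is either zero or an independent, centered, stationary Ornstein–Uhlenbeck process. Its quadratic variation rate is $q_\eta$.

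The delay vector is $Y(t)=(y(t+l\tau))_{l=0}^{m-1}$. We make three assumptions.

- **(A1)** The field $f$ has an exponentially stable periodic orbit $\gamma$, with stride period $T$.
- **(A2)** We have $m\ge2$ and $0<(m-1)\tau<T$. The delay vector $\Gamma$ of the waveform $g=h\circ\gamma$ traces a simple closed curve once per stride, with speed $v=|\Gamma'|>0$. We write $e=\Gamma'/v$.
- **(A3)** Some noise reaches the sensor at every phase: $q(t)=|B^\top\nabla h|^2(\gamma(t))+q_\eta>0$.

With $A(t)=Df(\gamma(t))$ and $B(t)=B(\gamma(t))$, the linearization is
$$d\xi=A\xi\,dt+B\,dW .\tag{2}$$
We start from $X(0)=\gamma(0)+\sigma\xi(0)$, where $\xi(0)$ has the steady Gaussian law of the component of (2) in the stable Floquet subspace.

By the standard small-noise expansion [13, Ch. 2], $(X-\gamma)/\sigma\to\xi$ in probability, uniformly on bounded time intervals. Hence
$$Y=\Gamma+\sigma Z+o(\sigma),\tag{3}$$
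where $Z$ is the delay vector of the Gaussian process $z=\nabla h(\gamma)\cdot\xi+\eta$.

The function $\gamma'$ is a periodic solution of the noise-free part of (2). Adding a multiple of it to $\xi$ does not change differences between strides. The joint law of those differences is therefore invariant under a time shift by $T$.

## 3 Time-Series Analysis

Consider $N\ge2$ strides. The reference points are $Y(\theta+iT)$, with $1\le i\le N$ and $\theta$ in a finite set $\Theta\subset[0,T)$. Their neighbors are sought on the arcs $\{Y(\theta+jT+s):|s|\le T/2\}$ of the other strides $j\ne i$. There are two ways to select them.

- **The $k$-nearest rule** takes the closest point on each arc and keeps the $k$ closest of these. The case $k=1$ is Rosenstein's rule. We call $k=N-1$ the all-strides rule.
- **The radius rule** of Kantz takes all points within a distance $\epsilon=\rho\sigma$, weighted uniformly in time.

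Let $Q_\sigma(u)$ be the mean squared distance between a reference point and its neighbors after all have been advanced by a lag $u$. The divergence curve $S(u)$ is the average of $\frac12\log Q_\sigma(u)$ over the reference points that have neighbors. Implementations differ in their norms and averages; we use Euclidean distances and root-mean-square averages throughout.

For a given reference stride $i$, split each stride difference into its normal and tangential parts:
$$\Delta_j(\theta)=Z(\theta+jT)-Z(\theta+iT)=n_j(\theta)+s_j(\theta)\Gamma'(\theta),\qquad n_j\perp\Gamma' .$$
Thus $n_j$ is a difference in shape and $s_j$ is a difference in timing. Define
$$D_j(u)=\Delta_j(\theta+u)-s_j(\theta)\Gamma'(\theta+u)=n_j(\theta+u)+w_j\,e(\theta+u),\tag{4}$$
where $w_j=v(\theta+u)\,[s_j(\theta+u)-s_j(\theta)]$ is the *timing slip*.

Let $\mathbf n=(n_j)_{j\ne i}$. We write $\Sigma$ and $\Sigma_j$ for the covariances of $\mathbf n$ and $n_j$, taken on the normal spaces. Finally, put
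$$C(\theta)=2\,\mathrm{diag}\big(q(\theta+l\tau)\big)_{l=0}^{m-1},\qquad q_\parallel=\tfrac12e^\top Ce>0 .$$

**Lemma 1.** *The vector $\mathbf n(\theta)$ is a nondegenerate Gaussian of dimension $(N-1)(m-1)$. Moreover,*
$$D_j(u)=n_j(\theta)+uM_{j,u}\,\mathbf n(\theta)+\sqrt u\,G_{j,u},\tag{5}$$
*where the $G_{j,u}$ are centered, jointly Gaussian and independent of $\mathbf n(\theta)$. As $u\downarrow0$, the matrices $M_{j,u}$ and the joint covariance of the $G_{j,u}$ converge uniformly in $\theta$, and $\operatorname{Cov}G_{j,u}\to C$.*

*Proof.* Let $\Phi$ be the fundamental matrix of (2), and let $t'<t$. Given all the noise up to time $t'$, the variance of $z(t)$ is
$$\int_{t'}^t|B(s)^\top\Phi(t,s)^\top\nabla h(\gamma(t))|^2ds$$
plus the conditional variance of $\eta(t)$. This is positive by (A3), so values of $z$ at distinct positive times are jointly nondegenerate. The $mN$ times $\theta+jT+l\tau$ are distinct by (A2), and $\mathbf n$ is a surjective linear image of the values at those times. This proves the first claim.

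The covariance function of $z$ is smooth up to the diagonal from either side, and $\operatorname{Var}(z(t+u)-z(t))=q(t)u+O(u^2)$. So the increments at the $mN$ times have covariance matrix $u\,\mathrm{diag}(q)+O(u^2)$. Their covariances with the values at those times are linear in $u$, up to $O(u^2)$. Now
$$D_j(u)-n_j(\theta)=\Delta_j(\theta+u)-\Delta_j(\theta)-s_j(\theta)[\Gamma'(\theta+u)-\Gamma'(\theta)].$$
Gaussian regression of this expression on $\mathbf n(\theta)$ gives (5). ∎

**Theorem 2 (small-noise limit).** *As $\sigma\to0$, $\sigma^{-2}Q_\sigma(u)\to Q(u)$ in probability. For the $k$-nearest rule,*
$$Q(u)=\frac1k\sum_{j\in J(\theta)}|D_j(u)|^2,\tag{6}$$
*where $J(\theta)$ indexes the $k$ smallest $|n_j(\theta)|$. For the radius rule, the event that neighbors exist converges to $\mathcal N=\{\min_j|n_j(\theta)|<\rho\}$. On $\mathcal N$,*
$$Q(u)=\sum_j\mu_j\left(|D_j(u)|^2+\frac{v(\theta+u)^2}{v(\theta)^2}\,\frac{\ell_j^2}{3}\right),\tag{7}$$
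*where $\ell_j=(\rho^2-|n_j(\theta)|^2)_+^{1/2}$ and $\mu_j=\ell_j/\sum_{j'}\ell_{j'}$.*

*Proof.* By passing to subsequences, we may assume that (3) holds almost surely. By (A2), $|\Gamma(\theta+s)-\Gamma(\theta)|\ge\text{const}\cdot|s|$ for $|s|\le T/2$. Every selected neighbor therefore has $s=\sigma a$ with $a$ bounded.

Uniformly for such $a$, the separation at lag $u$, divided by $\sigma$, tends to $\Delta_j(\theta+u)+a\Gamma'(\theta+u)$. At $u=0$ its squared length is $|n_j|^2+v^2(a+s_j)^2$. The unique minimizer is $a=-s_j$, which gives (6). The set on which the length is below $\rho$ is the interval $|a+s_j|<\ell_j/v$, and integrating over it gives (7). Ties and the events $|n_j|=\rho$ have probability zero by Lemma 1. ∎

The noise amplitude cancels from $S(u)-S(0)$. Let $\langle\cdot\rangle$ denote the uniform average over $i$ and over $\theta\in[0,T)$. For the $k$-nearest rules, the *mean rise* is
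$$R(u)=\tfrac12\big\langle\mathbb E\log[Q(u)/Q(0)]\big\rangle .$$
This is the expectation of the limit of $S(u)-S(0)$ when $\Theta$ is given a uniformly random offset.

## 4 Results

### 4.1 Divergence and the Choice of Sensor

For a $k$-nearest rule, define
$$\delta(\theta)^2=\frac1k\sum_{J(\theta)}|n_j(\theta)|^2,\qquad 
\Omega^2=\frac1k\sum_{J(\theta)}w_j^2,\qquad
\Xi=\frac1k\sum_{J(\theta)}|n_j(\theta+u)|^2-\delta(\theta+u)^2 .$$
These measure shape variability, timing slip, and the extent to which the chosen strides have ceased to be the nearest ones. Since $J(\theta+u)$ minimizes the sum at phase $\theta+u$, we have $\Xi\ge0$. For the all-strides rule, $\Xi=0$.

**Theorem 3.** *For every $k$ and every $u>0$,*
$$R(u)=\frac12\left\langle\mathbb E\log\left(1+\frac{\Omega^2+\Xi}{\delta(\theta+u)^2}\right)\right\rangle>0 .\tag{8}$$

*Proof.* By (4) and (6), $Q(u)=\delta(\theta+u)^2+\Omega^2+\Xi$ and $Q(0)=\delta(\theta)^2$. Their logarithms are integrable by Lemma 1. Periodicity gives $\langle\mathbb E\log\delta(\theta+u)\rangle=\langle\mathbb E\log\delta(\theta)\rangle$, and the identity follows.

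The latest value of $z$ that enters $w_j$ has coefficient $\pm g'(\theta+u+(m-1)\tau)/v(\theta+u)$. This is nonzero on an open set of phases. At those phases $w_j\neq0$ almost surely, by the proof of Lemma 1. ∎

The average growth of the normal distance $\delta$ has cancelled exactly from (8). What remains is not an invariant of the dynamics.

**Corollary 4.** *Suppose that $B$ has rank $d$ along $\gamma$, and fix $0<u<T-(m-1)\tau$. For the same runner and the same waveform $g$, there are smooth sensors that make $R(u)$ arbitrarily large.*

*Proof.* Choose an open interval $I$ on which $g'\ne0$. Take it so short that, for $\theta\in I$, none of the phases $\theta+l\tau$ with $1\le l<m$, or $\theta+u+l\tau$ with $0\le l<m$, lies in $I$ modulo $T$. Let $h_1$ vanish on $\gamma$, with a gradient along $\gamma$ that is nonzero exactly on $I$. The sensor $h+Kh_1$ has waveform $g$. It satisfies (A3), because its derivative along $\gamma$ is nonzero on $I$.

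For $\theta\in I$, the quantities at phase $\theta+u$ do not depend on $K$. The timing difference $s_j(\theta)$ changes by
$$K\,g'(\theta)\,v(\theta)^{-2}\,\nabla h_1(\gamma(\theta))\cdot[\xi(\theta+jT)-\xi(\theta+iT)].$$
The coefficient of $K$ is almost surely nonzero, so every $|w_j|\to\infty$ as $K\to\infty$. Apply Fatou's lemma to the nonnegative integrand in (8). ∎

Two sensors on one body can thus give arbitrarily different slopes, however strongly its parts are coupled.

### 4.2 Divergence and Stabilizing Feedback

We first compute the initial rise. Let
$$\varphi(\theta)=\sum_{j\ne i}\det(2\pi\Sigma_j)^{-1/2},$$
which is the total density of neighboring strides at zero normal distance.

**Theorem 5 (initial rise).**

*(a) For the all-strides rule with $(N-1)(m-1)\ge3$, we have $R(u)\sim\lambda_{\rm A}u$ as $u\downarrow0$, where*
$$\lambda_{\rm A}=\langle q_\parallel\,\mathbb E\,\delta^{-2}\rangle=(N-1)\left\langle q_\parallel\int_0^\infty\det(I+2s\Sigma)^{-1/2}ds\right\rangle .\tag{9}$$

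*(b) For Rosenstein's rule with $m=3$, we have $R(u)\sim\lambda_{\rm R}\,u\log(1/u)$, where $\lambda_{\rm R}=\pi\langle q_\parallel\varphi\rangle$.*

*(c) For the radius rule with $m\ge3$, at each reference point,*
$$\lim_{u\downarrow0}\frac1{2u}\mathbb E\left[\log\frac{Q(u)}{Q(0)}\,\Big|\,\mathcal N\right]\sim\frac{c(\theta)}{\rho^2}\qquad(\rho\to0).$$
*Here $c\ge q_\parallel$, and $c$ depends only on $C$ and $e$. If the radius is chosen so that $\mathbb P(\mathcal N)=\beta$, this slope is asymptotic to $c\,(\omega\varphi/\beta)^{2/(m-1)}$ as $\beta\to0$, where $\omega$ is the volume of the unit ball in $\mathbb R^{m-1}$.*

We summarize (c) by the coefficient $\lambda_{\rm K}=\langle c\,\varphi^{2/(m-1)}\rangle$.

*Proof.* (a) By (5), $w_j=e(\theta+u)\cdot D_j(u)=\sqrt u\,e(\theta)\cdot G_{j,u}+O(u)$ in every $L^p$ with $p<\infty$. Hence $u^{-1}\log(1+\Omega^2/\delta(\theta+u)^2)$ differs from
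$$\delta(\theta)^{-2}\,\frac1{N-1}\sum_j(e\cdot G_{j,u})^2$$
by a term that tends to zero in probability.

Since $\mathbf n$ has dimension at least three, $\mathbb E\,\delta^{-5/2}$ is bounded. Hölder's inequality and $\log(1+x)\le x$ then bound both expressions in $L^{6/5}$, uniformly in $\theta$ and small $u$. We may therefore take expectations. By independence, the limit is $2q_\parallel\mathbb E\,\delta^{-2}$. The second form of (9) follows from $|\mathbf n|^{-2}=\int_0^\infty e^{-s|\mathbf n|^2}ds$.

(b) Condition on $\mathbf n(\theta)$. Let $j$ be the selected stride, let $x=n_j$, and put $\psi(b)=\mathbb E\log|b+\sqrt u\,G_{j,u}|$ for $b\in\mathbb R^3$. The Gaussian is uniformly nondegenerate, so $|\nabla\psi(b)|\le\text{const}/\max(|b|,\sqrt u)$. Treating $|b|\le|x|/2$ and $|b|>|x|/2$ separately gives
$$|\psi(x+b)-\psi(x)|\le\text{const}\cdot\frac{|b|+|b|^2/\sqrt u}{|x|}.$$
The vector $n_j$ is two-dimensional, so $\mathbb E[(1+|\mathbf n|^2)/|n_j|]<\infty$. Dropping the term $uM_{j,u}\mathbf n$ from (5) therefore changes $R$ by $O(u)$.

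What remains is the expectation of $\Psi(x/\sqrt u)$, where $\Psi(b)=\mathbb E\log|b+G_{j,u}|-\log|b|$. This function is integrable on the unit disc of the normal plane. With $C_u=\operatorname{Cov}G_{j,u}$ and $\hat b=b/|b|$, Taylor's formula gives
$$\Psi(b)=\frac{\operatorname{tr}C_u-2\hat b^\top C_u\hat b}{2|b|^2}+O(|b|^{-3})\qquad(|b|\ge1).$$
The mean of the numerator over directions in the normal plane is $e^\top C_ue$, which tends to $2q_\parallel$.

The density of $n_j$, restricted to the event that $j$ is selected, is bounded by its Gaussian density. By Lemma 1 it tends to $\det(2\pi\Sigma_j)^{-1/2}$ at the origin. The disc $|x|<\sqrt u$ and the Taylor remainder each contribute $O(u)$. Integrating the main term in polar coordinates and summing over $j$ gives
$$(1+o(1))\;u\,q_\parallel\varphi\;2\pi\log(1/\sqrt u).$$
The bounds are uniform in $\theta$, so we may average.

(c) On $\mathcal N$ we have $Q(0)\ge\rho^2/3$. Insert (5) into (7) and expand the logarithm to second order. The event $|Q(u)-Q(0)|>Q(0)/2$ is negligible: its probability is $O(u^p)$ for every $p$, and $\log Q(u)$ is bounded in $L^2$ because $Q(u)\ge\min_j|n_j(\theta+u)|^2$.

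With $G_j$ denoting the limiting Gaussians, the slope is the conditional mean on $\mathcal N$ of
$$\frac{\operatorname{tr}C}{2Q(0)}-\frac{\operatorname{Var}\big(\sum_j\mu_jn_j\cdot G_j\,\big|\,\mathbf n\big)}{Q(0)^2}+O(1+|\mathbf n|/\rho).$$
The first two terms are $O(\rho^{-2})$, and $\mathbb E[\,|\mathbf n|\mid\mathcal N]$ stays bounded.

As $\rho\to0$, Lemma 1 gives $\mathbb P(\mathcal N)\sim\omega\varphi\rho^{m-1}$. Conditionally on $\mathcal N$, exactly one stride qualifies with probability tending to one, and $x=n_j/\rho$ becomes uniform in the unit normal ball. In that case $Q(0)=\rho^2(1+2|x|^2)/3$, so
$$c=\mathbb E\left[\frac{3\operatorname{tr}C}{2(1+2|x|^2)}-\frac{9\,x^\top Cx}{(1+2|x|^2)^2}\right].$$
The mean of $x^\top Cx$ over directions is $|x|^2(\operatorname{tr}C-2q_\parallel)/(m-1)$. Using $m\ge3$ and $3|x|^2\le1+2|x|^2\le3$, we obtain $c\ge q_\parallel$. ∎

Now we improve the runner's control. By the converse Lyapunov theorem for periodic orbits [14], (A1) provides a smooth function $V\ge0$ near $\gamma$ with these properties:

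- $V$ vanishes on $\gamma$.
- Its Hessian $H(t)$ along $\gamma$ has kernel exactly $\mathbb R\gamma'(t)$.
- $\nabla V\cdot f\le-2\alpha V$ for some $\alpha>0$.

Take any such $V$, and add the damping feedback of Jurdjevic & Quinn [15] through the channels by which the motor noise enters:
$$f_\kappa=f-\kappa BB^\top\nabla V,\qquad\kappa\ge0 .\tag{10}$$
The orbit, the sensor and the noise are unchanged. At every state, $\dot V$ is lowered by $\kappa|B^\top\nabla V|^2$. If $B$ has rank $d$, then $|B^\top\nabla V|^2\ge2\alpha'V$ near $\gamma$ for some $\alpha'>0$. All nontrivial Floquet exponents then have real part at most $-\alpha-\alpha'\kappa$.

Call the sensor *blind* if every $\mathbf n(\theta)$ is independent of the transverse deviations $(H(t)\xi(t))_{t\ge0}$. The shape differences recorded by a blind sensor carry no information about departures from the orbit.

**Theorem 6 (reversal).** *Assume (A1)–(A3) and let $0\le\kappa<\kappa'$. Each of $\lambda_{\rm A}$, $\lambda_{\rm R}$ and $\lambda_{\rm K}$, in the range of $m$ and $N$ for which it is defined, satisfies*
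$$\lambda(\kappa')\ge\lambda(\kappa)>0 .$$
*The first inequality is strict unless the sensor is blind at gain $\kappa$. For a sensor that is not blind, in cases (a) and (b), the more strongly stabilized runner thus has the larger mean rise at every sufficiently small positive lag.*

*Proof.* The function $\nabla V\cdot f+2\alpha V$ attains its maximum, zero, on $\gamma$. Taking its Hessian there gives
$$L:=-(H'+HA+A^\top H)\succeq2\alpha H\succeq0 .$$
The linearization of (10) has drift matrix $A-\kappa BB^\top H$.

For now, start the linear process from zero at time $-\nu T$, with $\nu$ an integer, and follow it up to a time $t_1>0$ beyond all times of interest. At gain zero, Itô's formula reads
$$d\big(\tfrac12\xi^\top H\xi\big)=-\tfrac12\xi^\top L\xi\,dt+\xi^\top HB\,dW+\tfrac12\operatorname{tr}(B^\top HB)\,dt .$$
Use it to eliminate the stochastic integral from the Girsanov exponential
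$$\exp\left(-\kappa\int\xi^\top HB\,dW-\frac{\kappa^2}2\int|B^\top H\xi|^2dt\right).$$
The result is a deterministic constant times $e^{-\mathcal A_\kappa}$, where
$$\mathcal A_\kappa=\frac\kappa2(\xi^\top H\xi)(t_1)+\frac12\int_{-\nu T}^{t_1}\xi^\top\big(\kappa L+\kappa^2HBB^\top H\big)\xi\,dt\ \ge0 .$$
The same holds at intermediate times, so the exponential is a bounded martingale. It is therefore the density of the law at gain $\kappa$ with respect to the law at gain zero.

Let $U$ be any linear functional of $\mathbf n(\theta)$, and put $b_\kappa(t)=\mathbb E_\kappa[U\xi(t)]$. For centered jointly Gaussian variables and a symmetric matrix $P$, we have $\operatorname{Cov}_\kappa(U^2,\xi^\top P\xi)=2b_\kappa^\top Pb_\kappa$. Differentiating the normalized density gives
$$\begin{aligned}\frac d{d\kappa}\mathbb E_\kappa U^2&=-\operatorname{Cov}_\kappa(U^2,\partial_\kappa\mathcal A_\kappa)\\&=-(b_\kappa^\top Hb_\kappa)(t_1)-\int_{-\nu T}^{t_1}b_\kappa^\top\big(L+2\kappa HBB^\top H\big)b_\kappa\,dt .\end{aligned}$$
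Consequently,
$$\mathbb E_\kappa U^2-\mathbb E_{\kappa'}U^2\ \ge\ 2\alpha\int_\kappa^{\kappa'}\!\!\int_0^{t_1}\big|\mathbb E_s[U\,H(t)^{1/2}\xi(t)]\big|^2dt\,ds .\tag{11}$$

Both $U$ and $H^{1/2}\xi$ are unaffected by adding a multiple of $\gamma'$ to $\xi$. They depend on $\xi(0)$ only through $H(0)^{1/2}\xi(0)$. Along noise-free solutions, $|H^{1/2}\xi|$ decays at rate at least $\alpha$ at every gain. The covariances in (11) therefore converge to their steady values as $\nu\to\infty$, locally uniformly in the gain. So (11) holds in the steady state, with a continuous integrand.

Since $U$ was arbitrary, $\Sigma(\kappa')\preceq\Sigma(\kappa)$ at every reference point, and likewise for each $\Sigma_j$. If the sensor is not blind, the right side of (11) is positive for some component of some $n_j(\theta)$, once $t_1$ is large enough. That $\Sigma_j$, and hence $\Sigma$, then changes on an open set of phases.

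The determinant is strictly increasing on positive definite matrices. The positive weights $q_\parallel$ and $c$ do not depend on $\kappa$. The formulas of Theorem 5 now give the result. ∎

**Example.** The reversal can persist over a whole stride. Take the planar oscillator $\dot r=-\kappa(r-1)$, $\dot\phi=2\pi/T$ with $B=I$, and record both coordinates in place of a delay vector. The derivations of (6) and (8) are unchanged.

For $N=2$ and $u\le T$, the normal difference and the slip are independent Gaussians with variances $(1-e^{-\kappa T})/\kappa$ and $2u$. Their ratio is Cauchy, and a standard Cauchy variable $\mathcal C$ satisfies $\frac12\mathbb E\log(1+a^2\mathcal C^2)=\log(1+a)$ for $a\ge0$. Hence
$$R(u)=\log\left(1+\sqrt{\frac{2\kappa u}{1-e^{-\kappa T}}}\right).$$
This increases with $\kappa$ at every lag in $(0,T]$, although the Floquet exponent is $-\kappa$.

### 4.3 Leg, Speed and Center-of-Mass Comparisons

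Look et al. used the radius rule and fitted the rising part of the curve that precedes its plateau. To treat this whole part of the curve, we specialize (1) to a sensor that sees one recovery rate:
$$y(t)=g(t)+\sigma r(t),\qquad dr=-\kappa r\,dt+dW .\tag{12}$$
The waveform $g$ is arbitrary, subject to (A2). A disturbance of this signal decays exactly as $e^{-\kappa t}$.

**Theorem 7.** *Fix $m\ge2$, $N\ge2$ and $\rho>0$. Apply the radius rule to (12) with a radius of $\rho$ standard deviations, $\epsilon=\rho\sigma/\sqrt{2\kappa}$. There is a continuous function $F$, depending only on $m$, $N$ and $\rho$, such that for each $x\ge0$,*
$$S(x/\kappa)-S(0)\longrightarrow F(x)$$
*in probability as $\sigma\to0$, then $\kappa\to\infty$, then $|\Theta|\to\infty$. This function starts at $F(0)=0$ and has a plateau*
$$F(\infty)\ge\frac{2}{3(\rho^2+4m)}>0 .$$

*Proof.* **Convergence.** Use Theorem 2, with distances measured in standard deviations. As $\kappa\to\infty$, the tangent and the speed at phase $\theta+x/\kappa$ tend to their values at $\theta$. The pairs $\sqrt{2\kappa}\,(r(t),r(t+x/\kappa))$ at distinct times $t$ become independent. Each is a pair of standard Gaussians with correlation $e^{-x}$.

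By rotational invariance, the limiting law of (7) is the same at every reference point and does not depend on $g$. Under this law, define
$$F(x)=\tfrac12\mathbb E[\log(Q(x)/Q(0))\mid\mathcal N].$$
The logarithms are bounded in $L^2$ uniformly in $x$, as in the proof of Theorem 5(c). So $F$ is continuous on $[0,\infty]$.

Two phases share a sampling time only if they differ by $l\tau$ modulo $T$, with $|l|<m$. Each phase is thus independent of all but at most $2m-2$ others. Apply Chebyshev's inequality to the sum of the rises and to the number of reference points that have neighbors. Their ratio converges to $F(x)$.

**The plateau.** On $\mathcal N$, put $a=\sum_j\mu_j|n_j|^2\le\rho^2$ and $b=(\rho^2-a)/3$, so that $Q(0)=a+b$. At $x=\infty$, each $|D_j|^2$ is independent of the initial normal differences. It has the law of $\Upsilon=2\chi^2_{m-1}+4\chi_1^2$, with independent summands.

We can write $\Upsilon=2\chi_m^2(1+\zeta^2)$, where $\zeta$ is a coordinate of a uniform unit vector in $\mathbb R^m$. The digamma function exceeds $\log(t-\frac12)$ for $t>\frac12$, so $\mathbb E\log\chi^2_m>\log(m-1)$. Also $\log(1+\zeta^2)\ge\zeta^2\log2$ and $\mathbb E\zeta^2=1/m$. Therefore
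$$\exp\mathbb E\log\Upsilon\ \ge\ 2(m-1)\,2^{1/m}\ \ge\ a_0:=2(m-1)+\tfrac23 .$$

Put $K=\rho^2+2a_0$ and $t=a-a_0$. Concavity of the logarithm, followed by convexity of $s\mapsto\log(e^s+b)$, gives
$$\mathbb E\left[\log\frac{Q(\infty)}{Q(0)}\,\Big|\,\mathbf n\right]\ge\log\frac{a_0+b}{a+b}=\log\frac{K-t}{K+2t}.$$
We claim that
$$K\log\frac{K-t}{K+2t}\ge-\Lambda(t),\qquad\Lambda(t)=3t+\frac{t_+^2}{6a_0}.\tag{13}$$
For $t\le0$, the left side vanishes at zero and has derivative $-3K^2/[(K-t)(K+2t)]\le-3$, which proves the claim. For $t>0$, we have $K\log(1+2t/K)\le2t$. Since $K-t\ge3a_0$, we also have
$$-K\log(1-t/K)=t+\int_0^t\frac{s\,ds}{K-s}\le t+\frac{t^2}{6a_0}.$$
Adding these two bounds proves (13).

The function $\Lambda$ is increasing and convex. The weights $\mu_j$ are nonincreasing in $|n_j|$, so $a\le\bar a$, where $\bar a$ is the unweighted mean of all the $|n_j|^2$.

Given the normal component of the reference stride, the $|n_j|$ are independent noncentral chi variables. Their law increases stochastically with the length of that component. They can therefore be represented as increasing functions of independent real variables. Harris's inequality [16] states that an increasing and a decreasing function of independent variables have nonpositive covariance. Here $\Lambda(\bar a-a_0)$ is increasing and the indicator of $\mathcal N$ is decreasing. Together with Jensen's inequality, this gives
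$$\mathbb E[\Lambda(a-a_0)\mid\mathcal N]\le\mathbb E\,\Lambda(\bar a-a_0)\le\mathbb E\,\Lambda(|n_j|^2-a_0).$$

Finally, $|n_j|^2$ has mean $2(m-1)$ and variance $8(m-1)$. The last expectation is thus at most $-2+8(m-1)/(6a_0)\le-4/3$. Hence $2KF(\infty)\ge4/3$, and $K\le\rho^2+4m$ completes the proof. ∎

Choose $x$ with $F(x)>0$, such as the point where $F$ first reaches half its plateau. The slope across this part of the curve is asymptotically
$$\hat\lambda=\frac{F(x)}x\,\kappa .\tag{14}$$
It is a *positive* multiple of the recovery rate.

Now take any finite table of positive exponents. Give each sensor of each model runner an independent mode (12), with a rate equal to a large common constant times its table entry. By (14), the estimates reproduce all ratios between the entries to any desired accuracy, with probability as close to one as desired. For the tables in the arXiv version of [5], this gives the following comparisons.

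| Comparison | Reported exponents | Reading in [5] | Truth in the model |
|---|---|---|---|
| Non-amputee right knee, 9 vs. 3 m/s | 0.137 vs. 0.095 | Less stable at high speed | Faster recovery at high speed |
| Affected vs. unaffected knee, 9 m/s | 0.138 vs. 0.124 | Affected leg less stable | Affected leg recovers faster |
| Vertical sacrum, with vs. without amputation, 9 m/s | 0.052 vs. 0.128 | More stable with amputation | Slower recovery with amputation |

## 5 Discussion

For a weakly noisy, stable gait, the initial slope of the divergence curve is a ratio of noise intensity to shape variability; see (9). It can increase because a runner receives more noise, or because the runner corrects deviations more strongly. Theorem 6 shows that the second effect occurs for every stable orbit and every damping law of the form (10), provided the sensor satisfies (A2) and (A3) and is not blind. Holding the Kantz radius at a fixed small value does not repair the index. By Theorem 5(c), the leading slope at each phase is then independent of the feedback.

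These results also address the puzzle in [5]. Its authors suggested short records, weak coupling and nonsmooth dynamics as reasons why different sensors disagree. Corollary 4 shows that none of these is needed. They had also expected runners with an amputation to have the less stable center of mass, and read their data as contradicting this. In the model of Section 4.3, the lower sacrum exponents agree with that expectation.

We have not shown that real prosthetic legs recover faster. The model of Section 4.3 is a counterexample to an inference and has not been fitted to recordings. The theory has three further limits.

- It treats smooth dynamics, weak noise and continuous recording. Impacts and finite sampling rates are not modeled.
- Assumption (A3) makes the signal rough at short lags. It fails for a low-pass-filtered signal at lags below the filter's time scale.
- The general reversal concerns the initial rise. The rest of the curve is covered only by the planar example and Theorem 7.

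There is no conflict with the simulations in [6–8], which varied the perturbations or the mechanics and did not add feedback around a fixed orbit. The index may well correlate with falls in populations that differ mainly in motor noise. Using it to compare recovery rates requires independent evidence about that noise.

Recovery can be measured more directly, by bias-corrected return-map regression [17] or from repeated responses to perturbations [18]. Applying either method to both legs of a runner with an amputation would test which of the two readings in the table is correct.
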